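\documentclass{llncs}

\usepackage{amssymb,amsmath}
\usepackage{algorithmic}
\usepackage{algorithm}

\newcommand{\tj}{\textsc{TJ-reconfiguration}}

\title{Token Jumping in biclique-free graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
The Token Jumping problem asks whether an independent set of size $k$ can be
turned into another by exchanging one vertex at a time, without ever creating
an edge inside the set. Bousquet, Mary and Parreau proved in 2017 that on
$K_{\ell,\ell}$-free graphs this problem is FPT parameterized by $k$ and has a
kernel of size $\mathcal{O}(h(\ell)\cdot k^{\ell 3^\ell})$.

We give a short proof of their theorem that uses a single vertex deletion rule
and no external result. The kernel has fewer than $2k+2\ell(2k)^\ell$ vertices,
and is computed in time $\mathcal{O}(n^4)$ whatever the value of $\ell$. The
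same algorithm gives a polynomial kernel on graphs of bounded semi-ladder index.
\end{abstract}

\section{Introduction}

In a reconfiguration problem, one is given two solutions of the same instance
and must decide whether a sequence of small changes leads from the first to the
second. This paper concerns independent sets under the \emph{Token Jumping}
rule~\cite{KMM}: a token lies on each vertex of the set, and a change moves one
token to any other vertex, provided that the set stays independent. The
survey~\cite{BMNS} describes this rule and its variants.

Graphs are finite and simple, $n$ is the number of vertices of the input graph,
and $k,\ell$ are positive integers. A graph is \emph{$K_{\ell,\ell}$-free} if it
has no subgraph, induced or not, isomorphic to $K_{\ell,\ell}$. A
\emph{$k$-independent set} is a set of $k$ pairwise non-adjacent vertices. A
\emph{transformation} is a sequence of $k$-independent sets in which any two
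consecutive terms share at least $k-1$ vertices.
\begin{quote}
\tj{} \\
\textbf{Input:} A graph $G$ and $k$-independent sets $I,J$ of $G$. \\
\textbf{Question:} Does $G$ have a transformation that starts with $I$ and ends
with $J$?
\end{quote}
The problem is PSPACE-complete, and remains so on planar graphs~\cite{HD} and on
graphs of bounded bandwidth~\cite{Wrochna}.

\paragraph{Parameterized algorithm.}
Recall that a problem is \emph{FPT} in a parameter $k$ if it can be solved in
time $f(k)\cdot n^{\mathcal{O}(1)}$. A \emph{kernel} is an equivalent instance,
computed in polynomial time, whose size is bounded by a function of $k$.

With parameter $k$, \tj{} is W[1]-hard in general~\cite{IKOSUY}. Ito, Kami\'nski
and Ono~\cite{IKO} showed that it is FPT on $K_{3,\ell}$-free graphs. Lokshtanov
et al.~\cite{LMPRS} did the same for degenerate and for nowhere dense classes,
and asked about $K_{\ell,\ell}$-free graphs. Bousquet, Mary and
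Parreau~\cite{BMP} answered this question: for every fixed $\ell$, the problem
is FPT on $K_{\ell,\ell}$-free graphs and has a kernel of size
$\mathcal{O}(h(\ell)\cdot k^{\ell3^\ell})$, for some function $h$. In
Section~\ref{sec:kernel} we prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Given an instance $(G,I,J)$ of \tj{}, one can compute in time $\mathcal{O}(n^4)$
an equivalent instance $(G',I,J)$, where $G'$ is an induced subgraph of $G$. If
$G$ is $K_{\ell,\ell}$-free, then $G'$ has fewer than $2k+2\ell(2k)^\ell$
vertices, and the instance can be solved in time
$\mathcal{O}(n^4)+(2k)^{\mathcal{O}(k\ell)}$.
\end{theorem}

Even the adjacency matrix of $G'$ has only $\mathcal{O}(\ell^2 4^\ell k^{2\ell})$
entries, so Theorem~\ref{thm:main} implies the bound of~\cite{BMP} whether size
is measured in vertices or in bits. It also shows that the problem is FPT in
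$k+\ell$, a question raised in the June 2017 version of~\cite{BMP}.

The proof in~\cite{BMP} sorts the vertices into classes according to their
neighbors in a set $X\supseteq I\cup J$. Over $(2k+1)(\ell-2)$ rounds, it adds to
$X$ the vertices that see a large fraction of a large class, and it replaces
some classes by independent sets. The analysis needs two forms of the
K\H{o}v\'ari--S\'os--Tur\'an theorem, an induction to count the classes, and two
separate lemmas to justify the replacements. This is the argument presented in
the survey~\cite{BMNS}, and we know of no simpler one for all
$K_{\ell,\ell}$-free graphs. Later work gives smaller kernels on narrower
classes, such as graphs of bounded genus~\cite{CMP} and $K_{3,r}$-minor-free
graphs~\cite{BC}. The recent algorithm of Liu and Meng~\cite{LM} for
$K_{\ell,\ell}$-free graphs solves a different problem, in which only the last
set has to be independent.

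Our proof uses no classes and no density theorem, and it never looks for a large
independent set. It deletes one vertex at a time, and its two ingredients both
have precedents. The vertex is found by repeatedly passing to a neighborhood
that contains a large fraction of the current set. This is a variant of the
argument used for \textsc{Dominating Set} on $K_{\ell,\ell}$-free graphs by
Philip, Raman and Sikdar~\cite{PRS} and by Telle and Villanger~\cite{TV}, which
yields small \emph{domination cores} in the sense of Dawar and
Kreutzer~\cite{DK}. The deletion is justified by letting the token of the deleted
vertex move between substitutes, an idea that Lokshtanov et al.~\cite{LMPRS}
apply to sunflowers of neighborhoods. That paper contains both ingredients, the
first for reconfiguring dominating sets and the second for independent sets. Our
contribution is to observe that they fit together. The substitution needs no
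sunflower, only the property that allows a vertex to be dropped from a domination
core.

\paragraph{Graphs of bounded semi-ladder index.}
The absence of $K_{\ell,\ell}$ is used only once, to bound the size of the
output. In Section~\ref{sec:ladder} we show that a weaker assumption, which
allows dense graphs, also gives a polynomial bound. That section is not needed
for Theorem~\ref{thm:main}.

\section{Polynomial kernel on $K_{\ell,\ell}$-free graphs}\label{sec:kernel}

We state the algorithm in Section~\ref{sec:algo}, bound its output in
Section~\ref{sec:size}, and show that it preserves the answer in
Section~\ref{sec:equiv}.

\subsection{The algorithm}\label{sec:algo}

A vertex $x$ \emph{dominates} the vertices of its closed neighborhood $N[x]$, and
a set dominates a vertex if one of its elements does. Algorithm~\ref{alg} shrinks
a set $W$ until every vertex dominates either all of $W$ or very little of it. If
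$W$ still has two vertices, the algorithm deletes one of them and starts again.
Neighborhoods are always taken in the current graph.

\begin{algorithm}[h]
\caption{Computing the kernel}\label{alg}
\begin{algorithmic}[1]
\LOOP
  \STATE $W:=V(G)\setminus(I\cup J)$
  \WHILE{some $x\in V(G)$ satisfies $\frac{|W|}{2k}\le |W\cap N[x]|<|W|$}
    \STATE $W:=W\cap N[x]$
  \ENDWHILE
  \STATE \textbf{if} $|W|\le1$ \textbf{then} return $G$,
         \textbf{else} delete an arbitrary vertex of $W$ from $G$
\ENDLOOP
\end{algorithmic}
\end{algorithm}

A \emph{pass} is an iteration of the outer loop. There are at most $n$ passes.
In each of them $W$ shrinks at most $n$ times, and each search for $x$ takes time
$\mathcal{O}(n^2)$. The running time is therefore $\mathcal{O}(n^4)$.

\subsection{Size of the reduced graph}\label{sec:size}

\begin{lemma}\label{lem:size}
If $G$ is $K_{\ell,\ell}$-free, then the returned graph $G'$ has fewer than
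$2k+2\ell(2k)^\ell$ vertices.
\end{lemma}

\begin{proof}
Let $W_0\supsetneq\dots\supsetneq W_r$ be the values of $W$ in the last pass,
with $W_i=W_{i-1}\cap N[x_i]$. Then $|W_r|\le1$, and $|W_0|\le(2k)^i|W_i|$ for
every $i\le r$. As $|V(G')|\le2k+|W_0|$, we are done if $r<\ell$.

Suppose that $r\ge\ell$. The vertices $x_i$ are distinct, since a chosen vertex
dominates all the later values of $W$ and cannot be chosen again. Every vertex of
$W_\ell\setminus\{x_1,\dots,x_\ell\}$ is adjacent to all of $x_1,\dots,x_\ell$,
so there are fewer than $\ell$ such vertices. Hence $|W_\ell|<2\ell$ and
$|W_0|<2\ell(2k)^\ell$. \qed
\end{proof}

\subsection{Equivalence of transformations}\label{sec:equiv}

Call a vertex $v$ \emph{redundant} if every set of at most $k$ vertices that
fails to dominate $v$ also fails to dominate some vertex $w\ne v$. The next two
lemmas hold in all graphs.

\begin{lemma}\label{lem:redundant}
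Every vertex $v$ deleted by Algorithm~\ref{alg} is redundant in the graph from
which it is deleted.
\end{lemma}

\begin{proof}
Let $S$ be a set of at most $k$ vertices that does not dominate $v$. Since
$v\in W$, no vertex of $S$ dominates all of $W$. The inner loop has stopped, so
each vertex of $S$ dominates fewer than $|W|/(2k)$ vertices of $W$. Thus more
than $|W|/2\ge1$ vertices of $W$ are not dominated by $S$, and one of them is
not $v$. \qed
\end{proof}

\begin{lemma}\label{lem:delete}
Let $v\notin I\cup J$ be redundant in $G$. There is a transformation from $I$ to
$J$ in $G$ if and only if there is one in $G-v$.
\end{lemma}

\begin{proof}
A transformation in $G-v$ is also one in $G$. Conversely, take a transformation
from $I$ to $J$ in $G$ with as few terms containing $v$ as possible. Suppose that
there is such a term, and let $B$ be the first. Since $v\notin I\cup J$, it has a
predecessor $A$ and a successor $C$. Since $v\notin A$, we have
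$B\setminus\{v\}\subseteq A$.

If $v\notin C$, then also $B\setminus\{v\}\subseteq C$. So $|A\cap C|\ge k-1$,
and we can drop the term $B$.

If $v\in C$, let $S=(B\cup C)\setminus\{v\}$. This set has at most $k$ vertices,
and it does not dominate $v$ because $B$ and $C$ are independent. So some vertex
$w\ne v$ is not dominated by $S$. Replacing $v$ by $w$ in $B$ and in $C$ gives
$k$-independent sets $B'$ and $C'$ that avoid $v$. We have
\[
A\cap B'\supseteq B\setminus\{v\},\qquad |B'\cap C'|=|B\cap C|,\qquad
C'\cap C=C\setminus\{v\},
\]
so we can replace the terms $A,B,C$ by $A,B',C',C$.

In both cases fewer terms contain $v$, a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg}. It never deletes a vertex of $I\cup J$, so by
Lemmas~\ref{lem:redundant} and~\ref{lem:delete} each deletion preserves the
answer. If $G$ is $K_{\ell,\ell}$-free, Lemma~\ref{lem:size} gives
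$|V(G')|<2k+2\ell(2k)^\ell\le(2k)^{2\ell+1}$. Then $G'$ has at most
$(2k)^{k(2\ell+1)}$ independent sets of size $k$, and a breadth-first search
among them decides the instance in time $(2k)^{\mathcal{O}(k\ell)}$. \qed
\end{proof}

\section{Bounded semi-ladder index}\label{sec:ladder}

A \emph{semi-ladder of order $d$} consists of $2d$ distinct vertices
$a_1,\dots,a_d,b_1,\dots,b_d$ such that $a_ib_j$ is an edge whenever $i<j$, and
no $a_ib_i$ is an edge. The \emph{semi-ladder index} of a graph is the largest
order of a semi-ladder in it~\cite{FPST,BMNS}. A $K_{\ell,\ell}$-free graph has
index less than $2\ell$, but the index can also be small in dense graphs: it is
$0$ for cliques.

On classes of bounded index, \textsc{Dominating Set} is FPT by results of
Fabia\'nski et al.~\cite{FPST} and of Guillemot~\cite{Guillemot}, who also
studies kernels for covering problems in this setting. Dreier, M\"ahlmann and
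Siebertz~\cite{DMS} proved that \textsc{Independent Set} is FPT on these classes.
Their reduction rule uses sets to which every other vertex is almost complete or
almost anticomplete, much like our set $W$. For \tj{}, Algorithm~\ref{alg}
applies without change.

\begin{theorem}\label{thm:ladder}
On graphs of semi-ladder index at most $d$, \tj{} has a kernel with at most
$2k+(2k)^{3d}$ vertices, computable in time $\mathcal{O}(n^4)$.
\end{theorem}

\begin{proof}
Only the size of the output has to be checked. With the notation of the proof of
Lemma~\ref{lem:size}, we have $|W_0|\le(2k)^r$, so it suffices to show that
$r\le3d$. For $1\le i\le r$, choose $y_i\in W_{i-1}\setminus W_i$. Then
$y_i\notin N[x_i]$, and $y_j\in N[x_i]$ whenever $i<j$. The vertices $x_i$ are
distinct, and so are the vertices $y_i$.

Join two indices $i\ne j$ if $x_i=y_j$ or $x_j=y_i$. The resulting graph on
$\{1,\dots,r\}$ has maximum degree at most $2$, so it has an independent set $P$
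of size at least $r/3$. The vertices $x_i,y_i$ with $i\in P$ are all distinct,
and they form a semi-ladder of order $|P|$ in $G'$, hence in $G$. Therefore
$r\le3d$. \qed
\end{proof}

We have not proved any lower bound on the size of a kernel, which leaves the
following question.

\begin{question}
Does \tj{} have a kernel with $h(\ell)\cdot k^{o(\ell)}$ vertices on
$K_{\ell,\ell}$-free graphs, for some function $h$?
\end{question}

\end{document}
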